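\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\PosSLP}{\textup{\textsf{PosSLP}}}
\newcommand{\FST}{\textup{\textsf{FST}}}
\newcommand{\PC}{\textup{\textsf{Path Comparison}}}

\title{The Complexity of Exact Euclidean Steiner Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the plane, Melzak's construction decides in polynomial time whether given terminals have a full Steiner tree with a given topology.
In higher dimensions one relies on numerical approximation instead.
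We determine the complexity of the exact problem when the dimension is part of the input: it is polynomial-time equivalent to \PosSLP, the problem of deciding whether an arithmetic circuit computes a positive integer.
Our hard instances are minimum Steiner trees.
Hence the topology of a minimum Steiner tree cannot be found within the polynomial hierarchy unless \PosSLP\ belongs to that hierarchy.
Without any complexity assumption, we show that a minimum Steiner tree on $n$ points with polynomially bounded integer coordinates can have an edge of positive length less than $2^{-2^{cn}}$.
We also show that in dimension three, the problem with a given topology is at least as hard as comparing the lengths of two polygonal paths.
\end{abstract}

\section{Introduction}
The Euclidean Steiner problem is to find a shortest network joining finitely many given points, the \emph{terminals}.
Such a network is called a \emph{minimum Steiner tree}.
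It may branch at additional \emph{Steiner points}, where three edges meet at $120$ degrees.
Whether a Steiner point is needed can depend on an exact comparison.
For instance, three terminals need one precisely when all angles of their triangle are less than $120$ degrees.
General references are Gilbert and Pollak \cite{GP} and the books \cite{BZ,HRW}.

The problem has a combinatorial part, which is to choose the graph structure or \emph{topology}, and a geometric part, which is to construct the tree with that topology or to report that there is none.
In the plane the first part is NP-hard \cite{GGJ}.
The second is easy: Melzak \cite{Melzak} solved it with ruler and compass, and Hwang \cite{Hwang} did so in linear time.
There are approximation schemes in each fixed dimension \cite{Arora}, while for unbounded dimension Bartlmae \cite{Bartlmae} has recently proved APX-hardness.

No analogue of Melzak's algorithm is known outside the plane.
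Already for four terminals in $3$-space, the Steiner points need not be expressible by radicals \cite{RTW,Smith}.
One therefore approximates them, by Smith's iteration \cite{Smith} or by convex programming \cite{XY}.
Rubinstein, Weng and Wormald \cite{RWW} and Ras, Swanepoel and Thomas \cite{RST} asked what a tree with nearly correct angles tells us about the exact tree, and estimated the error in its length.
Here we ask whether the \emph{structure} of the exact tree can be recovered.
Unsolvability by radicals does not answer this, since the real roots of an explicitly given polynomial can be compared efficiently whatever its Galois group.
We show that exponentially many digits may be needed, and that the geometric part of the Steiner problem is exactly as hard as computing with unit-cost rational arithmetic.

Sections~\ref{sec:term} and~\ref{sec:problem} fix the terminology and the decision problems, and Section~\ref{sec:results} states the results.
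A stability estimate is proved in Section~\ref{sec:stab}.
It is used for the upper bound in Section~\ref{sec:upper} and for dimension three in Section~\ref{sec:three}.
The main construction occupies Sections~\ref{sec:hier} to~\ref{sec:constr}.
Section~\ref{sec:concl} lists what remains open, and one derivative is calculated in the Appendix.

\section{Terminology}\label{sec:term}
We mostly follow \cite{RST}.
A \emph{full topology} $\CT$ is an abstract tree with $n$ leaves, the terminals, in which the other vertices, the Steiner points, have degree $3$.
A \emph{tree with topology $\CT$} is a placement of these vertices in $\R^d$, with the edges drawn as segments.
We write $|vw|$ for the distance from $v$ to $w$, and $L(T)$ for the length of a tree $T$.
An edge of length $0$ is \emph{degenerate}, and so is a tree that has one.
A non-degenerate tree with topology $\CT$ is a \emph{locally minimum Steiner tree} if all angles at its Steiner points equal $2\pi/3$.
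It is an \emph{$\eps$-approximate Steiner tree} if they are within $\eps$ of $2\pi/3$.
Two terminals adjacent to the same Steiner point form a \emph{cherry}.

We root each topology at a terminal, so that each Steiner point has two children.
The \emph{height} is the largest number of edges on a path from the root.

A tree with a full topology is \emph{balanced} if there are unit vectors $u_{vw}=-u_{wv}$ and numbers $\ell_{vw}=\ell_{wv}\geq0$, indexed by its edges, such that
\begin{equation}\label{eq:bal}
w-v=\ell_{vw}u_{vw}\ \text{ for each edge $vw$},\qquad
\sum_{w\sim v}u_{vw}=0\ \text{ for each Steiner point $v$}.
\end{equation}
Thus the locally minimum Steiner trees are the non-degenerate balanced trees.
By the first variation, a non-degenerate tree that is shortest for its topology and terminals is balanced.

We need one classical fact about a cherry $c\pm w$, the Torricelli--Simpson construction \cite{BZ}.
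Let $u$ be a unit vector with $|\ip uw|<|w|/2$, and let $\nu$ be the unit vector along the component of $u$ orthogonal to $w$.
There is a unique Steiner point at which an edge arriving in direction $u$ splits, with angles $2\pi/3$, into edges to $c\pm w$.
The line of the arriving edge passes through
\begin{equation}\label{eq:melzak}
c+\sqrt3\,|w|\,\nu .
\end{equation}

\section{Formulation of the Problems and Previous Results}\label{sec:problem}
The question answered by Melzak's algorithm is the following.
\begin{quote}
\FST. Given distinct terminals in $\Z^d$ and a full topology $\CT$, is there a locally minimum Steiner tree on these terminals with topology $\CT$?
\end{quote}
Integers are written in binary, and $d$ is part of the input unless we say otherwise.
For $d=2$ the problem is in P, because the Melzak--Hwang construction only involves numbers of polynomial size in $\mathbb Q(\sqrt3)$.
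We know of no earlier hardness result for \FST\ in any dimension.

A \emph{straight-line program} starts from the constant $1$, and in each step adds, subtracts or multiplies two earlier results.
\begin{quote}
\PosSLP. Given a straight-line program, is its result positive?
\end{quote}
Allender, B\"urgisser, Kjeldgaard-Pedersen and Miltersen \cite{ABKM} introduced this problem and placed it in the counting hierarchy.
They also proved that $\mathrm P^{\PosSLP}$ is the class of languages decidable in polynomial time when arithmetic operations and comparisons on rational numbers have unit cost.
It is not known whether \PosSLP\ lies in the polynomial hierarchy, and B\"urgisser and Jindal \cite{BJ} give conditional evidence that it is intractable.
It reduces to semidefinite feasibility \cite{TV} and to approximating the position of a Nash equilibrium \cite{EY}.

The next problem is the geometric form of the sum-of-square-roots problem, and goes back to Garey, Graham and Johnson \cite{GGJ76}.
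It reduces to \PosSLP\ \cite{ABKM}, and is not known to be in NP.
\begin{quote}
\PC. Given $w_1,\dots,w_m\in\Z^2$ and signs $\sigma_i=\pm1$, is $\sum_i\sigma_i|w_i|>0$?
\end{quote}

\section{Overview of New Results}\label{sec:results}
Table~\ref{tab} shows how the complexity depends on the dimension.
\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}\hline
Problem & Dimension & Complexity & \\ \hline\hline
\FST & $2$ & in P & \cite{Hwang,Melzak}\\ \hline
\FST & $3$ & \PC-hard & Theorem~\ref{thm:three}\\ \hline
\FST & unbounded & equivalent to \PosSLP & Theorem~\ref{thm:main}\\ \hline
Topology of a minimum tree & unbounded & \PosSLP-hard & Corollary~\ref{cor}\\ \hline
Comparing two minimum trees & unbounded & \PosSLP-hard & Corollary~\ref{cor}\\ \hline
\end{tabular}
\caption{Complexity of exact Steiner problems}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
\FST\ belongs to $\mathrm P^{\PosSLP}$, and \PosSLP\ has a polynomial-time many-one reduction to \FST.
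\end{theorem}
The first assertion is proved in Section~\ref{sec:upper}.
The second follows from the next theorem, which concerns globally shortest trees.

\begin{theorem}\label{thm:hard}
From a straight-line program with result $A$ one can compute in polynomial time two sets $N^+,N^-\subset\Z^d$ of $n$ terminals, which differ in one point, and a full topology $\CT$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item $d\leq n$, and all coordinates are bounded by $n^{O(1)}$.
\item Each set $N^\pm$ has a unique minimum Steiner tree $T^\pm$.
It is the unique shortest tree on $N^\pm$ with topology $\CT$.
\item If $A>0$, then $T^+$ is non-degenerate, $T^-$ has exactly one degenerate edge, and $L(T^+)<L(T^-)$.
If $A\leq0$, the same holds with $T^+$ and $T^-$ interchanged.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
It is \PosSLP-hard to find the topology of a minimum Steiner tree, even if it is known to be one of two given topologies.
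It is also \PosSLP-hard to decide which of two sets has the shorter minimum Steiner tree.
Neither task can be done in polynomial time with an oracle from the polynomial hierarchy, unless \PosSLP\ lies in that hierarchy.
\end{corollary}
So the search among topologies is not the only obstacle to an exact solution.
The same construction gives unconditional limits on what a numerical approximation can show.

\begin{theorem}\label{thm:tiny}
There is a constant $c>0$ such that for infinitely many $n$ there are $N^+$, $N^-$ and $\CT$ satisfying \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:hard} for which the following hold with $\eps=2^{-2^{cn}}$.
\begin{enumerate}[\upshape(a)]
\item $T^+$ has an edge of positive length less than $\eps$.
\item $0<L(T^-)-L(T^+)<\eps$.
\item $N^-$ has an $\eps$-approximate Steiner tree with topology $\CT$, but no locally minimum Steiner tree with this topology.
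\end{enumerate}
\end{theorem}
Theorems~\ref{thm:hard} and~\ref{thm:tiny} are proved in Section~\ref{sec:constr}.
Our last result, proved in Section~\ref{sec:three}, shows that an arithmetic obstacle appears as soon as we leave the plane.

\begin{theorem}\label{thm:three}
\PC\ has a polynomial-time many-one reduction to \FST\ with $d=3$.
\end{theorem}

\section{Stability of Balanced Trees}\label{sec:stab}
The two lemmas of this section do not depend on the dimension.

\begin{lemma}\label{lem:prop}
Consider a full topology of height $h$ with a non-zero vector $u_{vw}$ on each edge.
Suppose that at each Steiner point, the vectors of the edges to the two children span lines that meet at an angle of at least $\pi/4$.
Let a vector $\delta_v$ be given for each vertex, with $|\delta_t|\leq\eta$ for each terminal $t$ other than the root.
If for each edge the component of $\delta_w-\delta_v$ orthogonal to $u_{vw}$ has norm at most $\eta$, then $|\delta_v|\leq6^h\eta$ for each Steiner point $v$.
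\end{lemma}
\begin{proof}
The component of $\delta_v$ orthogonal to one of the two lines has norm at least $\sin(\pi/8)|\delta_v|\geq|\delta_v|/3$.
Hence $|\delta_v|\leq3(|\delta_w|+\eta)$ for some child $w$, and we use induction from the leaves.
\end{proof}

Let $T$ be balanced, and let $T'$ be any tree with the same topology, with vertices $v'$.
By \eqref{eq:bal} the Steiner points cancel on the left of the following identity, which is Maxwell's formula \cite{GP}:
\begin{equation}\label{eq:maxwell}
\sum_{\text{edges }vw}\ip{w'-v'}{u_{vw}}=\sum_{\text{terminals }t}\ip{t'}{u_{s(t)t}}.
\end{equation}
Here $s(t)$ is the neighbour of $t$.

\begin{lemma}\label{lem:stab}
Let $T$ be a balanced tree of height $h$ with $n$ terminals.
Let $T'$ have the same topology, with each terminal moved by at most $\eps$.
Then $L(T')\geq L(T)-n\eps$.
If also $L(T')\leq L(T)+n\eps$, then for each vertex $v$,
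\[|vv'|\leq 6^h\bigl(\eps+2\sqrt{n\eps L(T')}\bigr).\]
\end{lemma}
\begin{proof}
The right-hand side of \eqref{eq:maxwell} is at least $L(T)-n\eps$, which gives the first claim.
Under the further hypothesis, each edge vector $e=w'-v'$ satisfies $|e|-\ip e{u_{vw}}\leq2n\eps$.
Therefore $|e|^2-\ip e{u_{vw}}^2\leq4n\eps L(T')$.
Apply Lemma~\ref{lem:prop} to $\delta_v=v'-v$.
\end{proof}
The further hypothesis holds whenever $T'$ is shortest for its own terminals.
Taking $\eps=0$ shows that \emph{a balanced tree is the unique shortest tree with its topology and terminals}.
In particular, it inherits every symmetry of the terminals that preserves the topology.

\section{The Upper Bound (First Part of Theorem~\ref{thm:main})}\label{sec:upper}
We use Newton's method, as is done for sums of square roots in \cite{ABKM}.
The point to be proved is that very short edges do not spoil the conditioning.
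In this section and the next, $B$ denotes a quantity bounded by $2^{\mathrm{poly}(b)}$, where $b$ is the size of the input.
Its value may change from one occurrence to the next.

Collect the Steiner points, the vectors $u_{vw}$ and the numbers $\ell_{vw}$ into a vector $Z$ of unknowns.
The equations \eqref{eq:bal} and $|u_{vw}|^2=1$ form a square system $F(Z)=0$ of degree two.
Fix $B_0=2^{\mathrm{poly}(b)}$ such that $\|Z\|\leq B_0-1$ for every balanced tree on the given terminals.

\begin{lemma}\label{lem:jac}
If $\|Z\|\leq B_0$, $\|F(Z)\|\leq1/(100n)$ and all $\ell_{vw}\geq0$, then $DF(Z)$ is invertible and $\|DF(Z)^{-1}\|\leq B$.
\end{lemma}
\begin{proof}
Suppose that $\|DF(Z)\dot Z\|\leq1$ and $Q=\|\dot Z\|\geq1$.
It suffices to show that $Q\leq B$.
Up to errors of total norm at most $1$, and with $\dot t=0$ for each terminal $t$,
\begin{equation}\label{eq:lin}
\dot w-\dot v=\dot\ell_{vw}u_{vw}+\ell_{vw}\dot u_{vw},\qquad
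\sum_{w\sim v}\dot u_{vw}=0,\qquad 2\ip{u_{vw}}{\dot u_{vw}}=0 .
\end{equation}
Take the inner product of the first equation with $\dot u_{vw}$ and sum over the edges.
The other two equations then give $\sum\ell_{vw}|\dot u_{vw}|^2\leq3Q$.

Call an edge \emph{long} if $\ell_{vw}\geq1/(2n)$, and \emph{short} otherwise.
On long edges we have $|\dot u_{vw}|\leq B\sqrt Q$.
Distinct terminals are at distance at least $1$, so each component of the forest of short edges contains at most one terminal.
A short edge therefore cuts off from its component a part that consists of Steiner points only.
Summing the second equation of \eqref{eq:lin} over this part expresses $\dot u$ on the short edge in terms of $\dot u$ on long edges.
Hence $|\dot u_{vw}|\leq B\sqrt Q$ on all edges.

The bound on $F(Z)$ ensures the angle condition of Lemma~\ref{lem:prop}.
That lemma and the first equation of \eqref{eq:lin} give $|\dot v|\leq B\sqrt Q$, and then $|\dot\ell_{vw}|\leq B\sqrt Q$.
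Thus $Q\leq B\sqrt Q$.
\end{proof}

We also need a standard bound \cite{BR}: if a system of quadratic equations with integer coefficients has size $b$ and has a real solution, then it has one of norm at most $2^{2^{\mathrm{poly}(b)}}$.
Apply this to $F(Z)=0$ together with the equations $\ell_{vw}y_{vw}^2=1$ in new unknowns $y_{vw}$.
Since a locally minimum Steiner tree is unique, all its edges have length at least some $\tau=2^{-2^{\mathrm{poly}(b)}}$.
We may decrease $\tau$ so that it is much smaller than $1/B$.

\begin{proof}[Proof that $\FST\in\mathrm P^{\PosSLP}$]
Using the ellipsoid method \cite{GLS}, compute a tree with topology $\CT$ whose length is within $2^{-\mathrm{poly}(b)}$ of the optimum.
Form $Z_0$ from its Steiner points and edge lengths.
For the $u_{vw}$, take the directions of its long edges, and extend them to the short edges by summation as in the last proof.
Perform $k=\mathrm{poly}(b)$ Newton steps in exact arithmetic, and reject if a Jacobian is singular.
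Accept if $\|Z_k\|\leq B_0$, $\|F(Z_k)\|\leq\tau^2$ and all $\ell_{vw}\geq\tau/2$ in $Z_k$.

Suppose that a locally minimum Steiner tree $Z^*$ exists.
By Lemma~\ref{lem:stab} we can make $\|Z_0-Z^*\|$ smaller than any prescribed $2^{-\mathrm{poly}(b)}$.
Since $F$ is quadratic, Lemma~\ref{lem:jac} then gives $\|Z_k-Z^*\|\leq2^{-2^k}$, and we accept.
Conversely, suppose that we accept.
Lemma~\ref{lem:jac} at $Z_k$ and the Newton--Kantorovich theorem give a zero of $F$ within $B\tau^2<\tau/2$ of $Z_k$.
All its edge lengths are positive.

The algorithm uses polynomially many arithmetic operations and comparisons, with $\tau$ obtained by repeated squaring.
By \cite{ABKM}, $\FST\in\mathrm P^{\PosSLP}$.
\end{proof}

\section{Dimension Three (Proof of Theorem~\ref{thm:three})}\label{sec:three}
We start from a planar comb with one degenerate edge.
Some of its terminals are replaced by small non-planar clusters, each of which shifts a tooth by a square root.
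The comb adds up these shifts.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\Sigma=\sum_j\sigma_j|w_j|$, with $m$ terms and all $w_j\neq0$, and let $k=m+2$.
Put $H_i=i$ for $0\leq i\leq2$ and $H_i=i-1$ for $i\geq3$, and let
\[P_0=(0,0,0),\qquad P_i=((-1)^{i-1},H_i,0)\quad(1\leq i\leq2k),\qquad P_{2k+1}=(0,2k,0).\]
The comb has a spine from $P_0$ to $P_{2k+1}$.
For $0\leq i\leq2k$, edge $i$ of the spine has direction $((-1)^i/2,\sqrt3/2,0)$ and rises by $H_{i+1}-H_i$.
For $1\leq i\leq 2k$, a tooth in direction $((-1)^{i-1},0,0)$ joins the $i$th inner vertex of the spine to $P_i$.
This tree is balanced, and only edge $2$ of its spine is degenerate.

Assign the vectors $w_j$ to distinct teeth $i\geq4$.
After a rotation from a fixed finite set of rational rotations, $w_j=(\alpha,\beta)$ with $0<4\beta\leq\alpha$.
Let
\[w=\frac{\alpha^2+\beta^2}{3\alpha\beta}\,(0,\pm\alpha,2\beta),\]
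with the sign to be chosen later.
For a sufficiently small $\eps=2^{-\mathrm{poly}(b)}$, replace $P_i$ by a Steiner point leading to two cherries: $P_i+(0,0,\eps)\pm\eps^2w$, and its mirror image in the plane of the comb.
After clearing denominators, this is our instance of \FST.

Rotate all directions of the comb in its plane by an angle $\theta$, with $|\theta|\leq1/10$.
A tooth that splits symmetrically continues upwards in the direction $u=(\pm\frac12\cos\theta,\pm\frac12\sin\theta,\frac{\sqrt3}2)$, and $|\ip uw|<|w|/2$.
Measure height in the direction $(-\sin\theta,\cos\theta,0)$, which is orthogonal both to the tooth and to $u$.
By \eqref{eq:melzak}, tooth $i$ must be at height
\[H_i(\theta)=H_i\cos\theta-(-1)^{i-1}\sin\theta+\eps^2y_i(\theta),\]
where $|y_i|,|y_i'|\leq B$, and $y_i=0$ if the tooth has no cluster.
For a tooth with a cluster, \eqref{eq:melzak} gives
\[y_i(0)=\mp\frac{\alpha^2+\beta^2}{3\alpha\beta}\cdot\frac{3\alpha\beta}{\sqrt{\alpha^2+\beta^2}}=\mp|w_j| .\]
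Choose the signs so that $\sum_i(-1)^{i-1}y_i(0)=-\Sigma$.
The ends of the spine have heights $H_0(\theta)=0$ and $H_{2k+1}(\theta)=2k\cos\theta$.
The rotated spine that starts at $P_0$ and turns at the heights $H_i(\theta)$ ends at $P_{2k+1}$ iff $f(\theta)=0$, where
\begin{align*}
f(\theta)&=\sum_{i=0}^{2k}(-1)^i\bigl(H_{i+1}(\theta)-H_i(\theta)\bigr)-2\sqrt3\,k\sin\theta\\
&=-(4+2\sqrt3)k\sin\theta+2\eps^2\sum_{i=1}^{2k}(-1)^{i-1}y_i(\theta).
\end{align*}
The function $f$ is strictly decreasing and $f(0)=-2\eps^2\Sigma$.
So it has a unique zero $\theta^*$, we have $|\theta^*|\leq B\eps^2$, and $\theta^*<0$ iff $\Sigma>0$.
Edge $2$ rises by $H_3(\theta^*)-H_2(\theta^*)=-2\sin\theta^*$, and all other edges have positive length because $\eps$ is small.
Thus if $\Sigma>0$ we obtain a locally minimum Steiner tree.

Conversely, suppose that such a tree exists.
It is mirror symmetric, so its spine and teeth are planar.
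By Lemma~\ref{lem:stab} it is close to the original comb, regarded as a balanced tree with collapsed clusters.
The angle condition then forces the directions of its spine and teeth to be those of the comb, rotated by one small angle $\theta$.
The calculation above gives $\theta=\theta^*$.
Since edge $2$ has positive length, $\theta^*<0$ and $\Sigma>0$.
\end{proof}

\section{Orthogonal Hierarchies}\label{sec:hier}
We now describe a class of minimum Steiner trees that can be written down explicitly.
They arise by repeatedly splitting a terminal in an orthogonal direction.
This operation occurs in the trees of Chung and Gilbert \cite{CG} and in \cite[Proposition~5.2]{RST}.
The use of rapidly decreasing scales to obtain global optimality is familiar from \cite{PST}.

Fix a non-zero vector $a$, the \emph{axis}.
A \emph{hierarchy} is a rooted binary tree in which each inner node $v$ has two children and carries a non-zero vector $w_v$.
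This vector is required to be orthogonal to $a$ and to the vectors of all proper ancestors of $v$.
The root has \emph{centre} $0$, and the children of a node with centre $c_v$ have centres $c_v\pm w_v$.
The terminals are the centres of the leaves, together with a point $t=-Ra$, where $R>0$.
The hierarchy is \emph{$\lambda$-separated} if $|t|\geq\lambda|w_{\mathrm{root}}|$, and $|w_v|\geq\lambda|w_{v'}|$ whenever the inner node $v'$ is a child of $v$.
We always take $\lambda\geq2$.

The hierarchy defines a full topology rooted at $t$, and it has a locally minimum Steiner tree, which we call the \emph{standard tree}.
To construct it, start from $t$ in direction $a$.
If an edge heads towards $c_v$ in the unit direction $u$, then $u\perp w_v$.
We end the edge at $c_v-|w_v|u/\sqrt3$, from where two edges head towards $c_v\pm w_v$ in the directions $\frac12u\pm\frac{\sqrt3}2w_v/|w_v|$.

\begin{lemma}\label{lem:three}
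For each $\kappa>0$ there is an $\eta>0$ with the following property in every dimension.
Let $p_i=f+\ell_iu_i$ for $i=0,1,2$, where the $u_i$ are unit vectors with sum $0$, $\ell_0\geq0$ and $\ell_1,\ell_2\in[\frac12,2]$.
For $i=1,2$, let $K_i$ be a non-empty finite set such that $K_i\cup\{p_i\}$ can be joined by a network of length at most $\eta$.
Then each minimum Steiner tree of $\{p_0\}\cup K_1\cup K_2$ consists of a segment $p_0s$, possibly of length $0$, with $|sf|\leq\kappa$, and of minimum Steiner trees of $\{s\}\cup K_1$ and $\{s\}\cup K_2$.
\end{lemma}
\begin{proof}
Put $\ell=\ell_0+\ell_1+\ell_2$.
The tree has length at most $\ell+2\eta$.
Fix $k_i\in K_i$, and consider the subtree spanned by $p_0,k_1,k_2$.
It consists of three arms meeting at a point $s$.
Since $\sum_i\ip{p_i-s}{u_i}=\ell$, we have $|sp_0|+|sk_1|+|sk_2|\geq\ell-2\eta$.
So the rest of the tree has length at most $4\eta$, and each arm exceeds the distance between its ends by at most $4\eta$.
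Also,
\[\sum_{i=0}^2\bigl(|sp_i|-\ip{p_i-s}{u_i}\bigr)\leq4\eta .\]
The terms with $i=1,2$ give $|sp_1|+|sp_2|\leq\ell_1+\ell_2+|sf|+4\eta$, so $|sf|\leq9$.
They then show that $s$ is within $O(\sqrt\eta)$ of both lines $fp_1$ and $fp_2$.
Hence $|sf|=O(\sqrt\eta)$.

Any point of $K_1$ is attached to the three arms at a point $q$ with $|qp_1|\leq5\eta$.
For $j=0,2$ we have $|p_1p_j|\geq\ell_j$, and so $|sq|+|qp_j|\geq|sp_j|+\ell_1-O(\sqrt\eta)$.
For small $\eta$ this shows that $q$ lies only on the arm towards $k_1$.
The same argument applies to $K_2$.
Thus $s$ separates the tree into three parts as claimed, and each part must be shortest.
\end{proof}

\begin{proposition}\label{prop:global}
There is an absolute constant $\lambda$ with the following property.
Take a $\lambda$-separated hierarchy, and move at most two of its leaves, each by at most $\min_v|w_v|/\lambda$.
Add a terminal $t'$ such that $|tt'|=2|t|$ and $t'-t$ makes an angle of $2\pi/3$ with $a$.
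Let $\CT$ be the topology of the hierarchy with $t$ replaced by the cherry $\{t,t'\}$.
Then every minimum Steiner tree of these terminals has topology $\CT$, and only its edge at $t$ can be degenerate.
\end{proposition}
\begin{proof}
Let $K_v$ be the set of terminals below the node $v$.
Let $W_v$ be the span of the vectors of $v$ and its descendants.
If $v'$ is a child of $v$, then joining each centre to its children connects $K_{v'}\cup\{c_{v'}\}$ with length $O(|w_v|/\lambda)$.
Likewise, $K_{\mathrm{root}}\cup\{0\}$ can be connected with length $O(|t|/\lambda)$.
So for large $\lambda$ we may use Lemma~\ref{lem:three} with $\kappa=1/100$ at each scale.

We claim that for each inner node $v$, the tree has a branch that is a minimum Steiner tree of $\{x\}\cup K_v$, where $|xc_v|\geq\lambda|w_v|/2$ and the projection of $c_v-x$ onto $W_v$ has norm at most $|xc_v|/10$.
For the root this follows from Lemma~\ref{lem:three} at the scale $|t|$, with $p_0=f=t$, $p_1=0$ and $p_2=t'$.

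Assume the claim for $v$, and scale so that $|w_v|=1$.
Let $f$ be the Fermat point of $p_0=x$ and $p_{1,2}=c_v\pm w_v$.
As $\lambda\to\infty$, the unit direction $u$ from $x$ to $f$ differs by $o(1)$ from that of $c_v-x$.
So its projection onto $W_v$ has norm at most $1/10+o(1)$.
It follows that $\ell_1,\ell_2\in[0.9,1.4]$, and that $u_1$ and $u_2$ are combinations of $w_v$ and $u$ in which the coefficient of $u$ lies in $[0.4,0.6]$.
For a child $v'$ we have $W_{v'}\subset W_v$ and $w_v\perp W_{v'}$.
Hence the projections of $u_1$ and $u_2$ onto $W_{v'}$ have norm at most $0.07$.
Lemma~\ref{lem:three} splits the branch at a Steiner point $s$ with $|sf|\leq1/100$, and the claim holds for the children with $x=s$.
\end{proof}

\section{A Multiplication Gate}\label{sec:gate}
Small displacements of Steiner points will represent numbers.
Their products will arise from a cubic term in the length.
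The general method of first producing a doubly exponentially small number and then computing with Taylor expansions is known from the theory of continuous constraint problems \cite{MS}.
In a Steiner tree, however, all signals share the same edges, and each is attenuated by a factor that we cannot control exactly.
We therefore store a number as the \emph{ratio} of two coordinates, and use symmetry to make the two factors agree.

Fix an integer $\Lambda\geq10\lambda$, with $\lambda$ as in Proposition~\ref{prop:global}.
Let $z,p_1,p_2,p_3,q_1,q_2,q_3$ be mutually orthogonal integer vectors.
They are unit vectors, except that $|p_3|=|q_3|\in[1,6]$.
The \emph{gate} with centre $c$ consists of the eight terminals
\[
\begin{aligned}
&c+\Lambda^2z+\sigma_1\sigma_2\Lambda p_3+\sigma_1p_1+\sigma_2p_2,\\
&c-\Lambda^2z+\sigma_1\sigma_2\Lambda q_3+\sigma_1q_1+\sigma_2q_2,
\end{aligned}\qquad\sigma_1,\sigma_2\in\{1,-1\}.
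\]
They are the leaves of a hierarchy with three levels.
The top vector is $\Lambda^2z$.
Below it on one side is $\Lambda p_3$, followed by $p_1\pm p_2$.
On the other side is $\Lambda q_3$, followed by $q_1\pm q_2$.

Let $g(v)$ be the length of the shortest tree with this topology and with root at the point $v$.
Let $\zeta,x_j,y_j$ be the coordinates of $v-c$ along the unit vectors in the directions of $z,p_j,q_j$.
Let $\rho$ be the norm of the remaining component.
Then $g$ depends only on these eight numbers.
Put $\rho_0=2\Lambda^3/\sqrt3$ and $r=\max_j\max(|x_j|,|y_j|)$.

\begin{lemma}\label{lem:gate}
In a fixed neighbourhood of $\rho=\rho_0$, $\zeta=r=0$, the function $g$ is smooth, and for $\{j,k,l\}=\{1,2,3\}$,
\[
\frac{\partial g}{\partial\rho}=\kappa\rho,\qquad
\frac{\partial g}{\partial\zeta}=\alpha_0\zeta+O(r),\qquad
\frac{\partial g}{\partial x_j}=\alpha_jx_j-\mu_jx_kx_l,\qquad
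\frac{\partial g}{\partial y_j}=\alpha'_jy_j-\mu'_jy_ky_l .
\]
The coefficients are functions bounded between two positive absolute constants, and
\begin{equation}\label{eq:iso}
|\alpha_j-\alpha'_j|+|\mu_j-\mu'_j|=O(r+|\zeta|).
\end{equation}
\end{lemma}
\begin{proof}
At the base point the shortest tree is the standard one, and $\partial g/\partial\rho=1$.
The second variation of its length is a sum over the edges.
The term of an edge is non-negative, and vanishes only if the relative displacement of its ends is parallel to it.
By Lemma~\ref{lem:prop}, the sum vanishes only if all Steiner points stay fixed and $v$ moves along its own edge.
Hence $g$ is smooth by the implicit function theorem and convexity, and its pure second derivatives in $\zeta$, $x_j$ and $y_j$ are positive.

The gate and its topology are unchanged if we reverse two of the $p_j$, or two of the $q_j$.
So $\partial g/\partial x_j$ vanishes when $x_j=x_k=0$, and also when $x_j=x_l=0$.
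By Taylor's formula it has the stated form, with smooth $\alpha_j$ and $\mu_j$.
At the base point $\alpha_j=\partial^2g/\partial x_j^2>0$ and $\mu_j=-\partial^3g/\partial x_1\partial x_2\partial x_3$.
The Appendix shows that $\mu_j>0$ there.

The gate is also unchanged by the isometry that interchanges each $p_j$ with $q_j$ and reverses $z$.
Define $\alpha'_j$ and $\mu'_j$ by composing $\alpha_j$ and $\mu_j$ with this isometry.
This gives the formula for $\partial g/\partial y_j$, and \eqref{eq:iso}.
It also shows that $\partial g/\partial\zeta=0$ when $\zeta=r=0$, which gives the remaining formula.
The constants are absolute because $|p_3|$ takes only finitely many values.
\end{proof}

The gate therefore pushes $(x_3,y_3)$ approximately in the direction $(x_1x_2,y_1y_2)$.
We next show that this operation suffices for all arithmetic.
Write $(x,y)\star(x',y')=(xx',yy')$.
A \emph{plane program} is a sequence of non-zero vectors $V_1,\dots,V_m\in\Z^2$, each defined by a step
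\[V_k=S_k\binom10\qquad\text{or}\qquad V_k=S_k(V_i\star V_j),\quad i<j<k.\]
Here $S_k$ is an integer matrix whose columns are orthogonal and have the same length, between $1$ and $6$.
We call these \emph{constant steps} and \emph{product steps}.
By induction, $|V_k|\leq H:=6^{2^m}$.

\begin{lemma}\label{lem:prog}
A straight-line program with result $A$ can be converted in polynomial time into a plane program such that the first coordinate of $V_m$ is positive if $A>0$ and negative if $A\leq0$.
The last step can be taken to be a product step with $S_m=I$.
\end{lemma}
\begin{proof}
Represent each intermediate result as a difference of two positive integers.
This writes $2A-1=P-Q$, where $P$ and $Q$ are computed from $1$ by additions and multiplications.
Represent a positive rational $s$ by any positive multiple of $(s,1)$.
Multiplying by a constant vector applies a diagonal matrix.
In particular, multiplying by $(1,1)$ lets us copy a vector or apply a matrix $S_k$ to it.
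So we can form products, and also reciprocals by interchanging the coordinates.
The identity
\[
\begin{pmatrix}4&0\\0&-3\end{pmatrix}
\begin{pmatrix}2&1\\-1&2\end{pmatrix}
\begin{pmatrix}2&0\\0&1\end{pmatrix}
\begin{pmatrix}1&-1\\1&1\end{pmatrix}
\begin{pmatrix}3&0\\0&-5\end{pmatrix}
=60\begin{pmatrix}1&1\\0&1\end{pmatrix}
\]
gives $s\mapsto s+1$, and hence $s+s'=s'(s/s'+1)$.
All these matrices are invertible, so no vector is zero.
Finally, compute $P/Q$, apply $(x,y)\mapsto(x-y,x+y)$, and copy the result.
\end{proof}

\section{Construction of the Terminal Sets (Proof of Theorems~\ref{thm:hard} and~\ref{thm:tiny})}\label{sec:constr}
Fix a plane program of length $m$ as in Lemma~\ref{lem:prog}.
Let $M\geq4m+C$, where $C$ is a large absolute constant.

\paragraph{The terminals.}
We use mutually orthogonal coordinate subspaces, called \emph{registers}.
The first $M$ are lines, spanned by $e_1,\dots,e_M$.
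Register $M+k$ is a plane, which will hold $V_k$.
Each register except the first two is the \emph{output} of one gate, which has two earlier registers as \emph{inputs}.
\begin{itemize}
\item For $3\leq k\leq M$, take $(p_1,p_2,p_3)=(e_{k-2},e_{k-1},e_k)$.
\item For a constant step, take $(p_1,p_2)=(e_{M-1},e_M)$.
\item For a product step, let $(p_1,q_1)$ and $(p_2,q_2)$ be the standard bases of the two input planes.
\end{itemize}
In the last two cases, $p_3$ and $q_3$ are the columns of the matrix of the step, placed in the output plane.
The vector $z$, and each $q_j$ not yet specified, is a new coordinate vector \emph{private} to the gate.
Let $o$ be the first basis vector of the last register.

Choose $h$ with $M+m\leq2^h<2(M+m)$, and new coordinate vectors $f_1,\dots,f_{h+1}$.
The \emph{frame} is the complete binary tree with $2^h$ leaves whose nodes $j$ levels above the leaves carry the vector $\Lambda^{j+2}f_j$.
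Attach the gates at distinct leaves of the frame.
The other leaves are ordinary terminals, and we call one of them the \emph{seed}.

Let $a=(1,1,1)$ in three further coordinates.
Let $\sigma$ be the isometry that fixes these three coordinates and the coordinate $o$, and reverses all others.
Take a new root with vector $\Lambda^{h+3}f_{h+1}$.
Put the frame with its gates on one side of it, and the image under $\sigma$ on the other.
With $R=\Lambda^{h+4}$ and $t=-Ra$, this is a $\lambda$-separated hierarchy.
Move the seed by $\eps(e_1+e_2)$ and its image by $-\eps(e_1+e_2)$, where $\eps$ is chosen below.
Call the resulting set of terminals $N_0$, and put
\[t^\pm=t+R(-a\pm3o),\qquad N^\pm=N_0\cup\{t^\pm\}.\]
Proposition~\ref{prop:global} applies to both sets and defines $\CT$.
We have $n=|N^\pm|=\Theta(M)$ and $d\leq n$, and the height of $\CT$ is $O(\log n)$.

\paragraph{The equilibrium equations.}
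Let $T_0$ be a shortest tree on $N_0$ with the topology of the hierarchy.
By Lemma~\ref{lem:stab}, its vertices are within $n^{O(1)}\sqrt\eps$ of those of the standard tree.
We shall make this distance smaller than any given absolute constant.
Then $T_0$ is non-degenerate, hence balanced and unique, and Lemma~\ref{lem:gate} applies at each gate.

Uniqueness has two consequences.
First, $T_0$ is invariant under $\sigma$.
It also lies in the convex hull of $N_0$.
So the neighbour $s_*$ of $t$ lies in the plane spanned by $a$ and $o$.
Second, for the gate of a constant step, $T_0$ is invariant under reversing the private vectors $q_1$ and $q_2$.
So $y_1=y_2=0$ at such a gate.

From now on $v$ and $w$ denote Steiner points of the frame in the first half of $T_0$.
Let $X_v$ be the projection of $v$ onto a register, or onto the private line of some $z$.
Projecting the condition that $L(T_0)$ is stationary in $v$ gives
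\begin{equation}\label{eq:lap}
\sum_{w\sim v}\frac{X_v-X_w}{|vw|}+A_vX_v=b_v .
\end{equation}
By Lemma~\ref{lem:gate}, an adjacent gate contributes to $A_v$ the scalar $\kappa$ if it does not use the subspace, and its coefficients $\alpha_j,\alpha'_j$ otherwise.
An adjacent terminal, or $s_*$, contributes the reciprocal of its distance from $v$.
There is one exception.
The equilibrium at $s_*$ gives $\ip{s_*}o=\vartheta\ip vo$ for its child $v$, where $0<\vartheta<1$.
So in the coordinate $o$, the contribution of $s_*$ is multiplied by $1-\vartheta$.
The right-hand side $b_v$ consists of the terms with $\mu_j,\mu'_j$, the term $O(r)$ of Lemma~\ref{lem:gate}, and the pull of the seed.
The latter is a positive term of order $\eps$ in registers $1$ and $2$.

Each $A_v$ is positive semidefinite, and is bounded below by a positive constant on the lowest level of the frame.
All edges have length $n^{O(1)}$.
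Hence the least eigenvalue of the system \eqref{eq:lap} is $n^{-O(1)}$.
If all $A_v$ are scalars, the inverse matrix $G$ is non-negative by the maximum principle.
Its diagonal entries are bounded below by a constant.
Since adjacent edges have comparable lengths, $G(v,w)$ is at least a constant times $G(v',w)$ for each neighbour $v'$ of $v$.
As the height is $O(\log n)$, we can choose an integer $K=n^{O(1)}$, independent of $\eps$, such that
\begin{gather}
\max_v|X_v|\leq\sqrt K\max_v|b_v|,\label{eq:L1}\\
X_v=\sum_wG(v,w)b_w\quad\text{with}\quad G(v,w)\geq1/\sqrt K\quad\text{if all $A_v$ are scalars.}\label{eq:L2}
\end{gather}
We take $K$ so large that $\sqrt K$ exceeds all absolute constants below, and that $T_0$ is within $K\sqrt\eps$ of the standard tree.
Now put $\eps=K^{-10}$.

\paragraph{The size of the signals.}
Write $X^k_v$ for the projection onto register $k$, and let $r_k=\max_v|X^k_v|$.
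These projections vanish in the standard tree, so $r_k\leq K^{-4}$.
For $k\geq3$, suppose that the gate with output $k$ is attached at $v_k$ and has inputs $i,j$, and put $\pi_k=|X^i_{v_k}|\,|X^j_{v_k}|$.
Put $\pi_1=\pi_2=\eps$.

A gate also acts back on its inputs.
Let $\beta_k$ be the maximum of $r_jr_l$ over all gates with inputs $k,j$ and output $l$, and let $\bar r_k$ be the maximum of $r_j$ over these gates.
Both are $0$ if there is no such gate.
By \eqref{eq:L1}, $r_k\leq K(\pi_k+\beta_k)$.
We claim that
\begin{equation}\label{eq:size}
r_k\leq2K\pi_k\qquad\text{and}\qquad\beta_k\leq4K^2\bar r_k^{\,2}\pi_k .
\end{equation}
Use downward induction on $k$.
For each gate in the definition of $\beta_k$ we have $l>k$, and so $r_l\leq2Kr_kr_j$.
Thus $\beta_k\leq2K\bar r_k^{\,2}r_k\leq r_k/(2K)$, and both inequalities follow.

In particular, $2Kr_k\leq(2Kr_{k-2})(2Kr_{k-1})$ for $3\leq k\leq M$.
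So $2Kr_k\leq2^{-F_k}$ for $k\leq M$, where $F_k$ is the $k$th Fibonacci number.
By \eqref{eq:size} an output is no larger than either input, and therefore
\begin{equation}\label{eq:delta}
r_k\leq\delta:=2^{-F_{M-1}}\qquad\text{for all }k\geq M-1 .
\end{equation}

\paragraph{The direction of the signals.}
We first show by induction that $X^k_v>0$ for all $v$ and all $k\leq M$.
The source at $v_k$, or at the seed, is positive and of order $\pi_k$.
By \eqref{eq:L2} it contributes at least $\pi_k/K$ to $X^k_v$.
By \eqref{eq:L1} and \eqref{eq:size}, the other sources contribute at most $K\beta_k\leq4K^{-5}\pi_k$ in absolute value.

Next consider any gate that uses a plane register.
At this gate $r\leq\delta$ by \eqref{eq:delta}.
Applying \eqref{eq:L1} to its private line $z$ gives $|\zeta|\leq K\delta$.
So the differences in \eqref{eq:iso} are at most $K^2\delta$.

Let $k$ be a plane register other than the last.
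Let $i,j$ be the inputs of its gate, and $S$ the matrix of its step.
In \eqref{eq:lap}, replace each $\alpha'$ and $\mu'$ by the corresponding $\alpha$ and $\mu$, and move the differences to the right-hand side.
Then all $A_v$ are scalars, and the main source is $\mu_3|p_3|^{-1}S(X^i_{v_k}\star X^j_{v_k})$ at $v_k$.
For a constant step we regard the inputs as vectors with second coordinate $0$, which is legitimate because $y_1=y_2=0$.
By \eqref{eq:size} and $\bar r_k\leq\delta$, all remaining sources are $O(K^3\delta\pi_k)$.
It follows from \eqref{eq:L1} and \eqref{eq:L2} that for every $v$, the vector $X^k_v$ is a positive multiple of
\begin{equation}\label{eq:step}
S(X^i_{v_k}\star X^j_{v_k})+E,\qquad|E|\leq K^6\delta\,|X^i_{v_k}|\,|X^j_{v_k}| .
\end{equation}

Suppose that the two inputs are positive multiples of vectors within $\eta\leq1$ of their intended values.
For a constant step this holds with intended values $(1,0)$ and $\eta=0$.
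By \eqref{eq:step}, the output is then a positive multiple of a vector within $18H\eta+4H^2K^6\delta$ of its intended value.
By induction, for $k<m$ each $X^{M+k}_v$ is a positive multiple of a vector within $(22H^2K^6)^k\delta$ of $V_k$.
These errors are all less than $1/2$, since
\[\log_2(22H^2K^6)^m=O(m2^m+m\log M),\qquad F_{M-1}\geq2^{(M-3)/2},\qquad M\geq4m+C .\]

The last register is not an input, and its step has $S_m=I$.
So the coordinate $o$ satisfies a scalar equation \eqref{eq:lap} with the single source $\mu_3x_1x_2$.
Here $x_1$ and $x_2$ are the first coordinates of the two inputs.
Their intended values are non-zero integers, so they have the intended signs.
By \eqref{eq:L2}, \eqref{eq:delta} and Lemma~\ref{lem:prog},
\begin{equation}\label{eq:out}
0<|\ip{s_*}o|\leq\delta,\qquad\text{and}\qquad\ip{s_*}o>0\iff A>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
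Take $M=4m+C$.
The points $t,t^+,t^-,s_*$ lie in the plane spanned by $a$ and $o$.
By \eqref{eq:out}, the angle at $t$ between $ts_*$ and $tt^\pm$ is $2\pi/3\mp\varphi$, where $0<|\varphi|\leq\delta$, and $\varphi>0$ iff $A>0$.
The two networks $T_0\cup tt^\pm$ have the same length $L_0$.
By Proposition~\ref{prop:global}, the minimum Steiner trees of $N^\pm$ are its shortest trees with topology $\CT$, and only their edge at $t$ can be degenerate.
If it is degenerate, then the tree is $T_0\cup tt^\pm$.

If the angle is less than $2\pi/3$, this network can be shortened at $t$.
So a minimum tree is non-degenerate, hence balanced and unique, and it is shorter than $L_0$.

If the angle exceeds $2\pi/3$, the sum $u$ of the unit vectors from $t$ towards $s_*$ and $t^\pm$ has norm less than $1$.
Assign $u$ to the degenerate edge, directed away from $t$, and assign their unit directions to all other edges.
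These vectors sum to $0$ at each Steiner point, so \eqref{eq:maxwell} still holds.
It shows that a tree with topology $\CT$ whose edge at $t$ has length $\ell$ has total length at least $L_0+(1-|u|)\ell$.
So the unique minimum tree is $T_0\cup tt^\pm$.

Multiplying all coordinates by $1/\eps=K^{10}$ makes them integers bounded by $n^{O(1)}$.
\end{proof}

By Lemma~\ref{lem:stab}, a locally minimum Steiner tree on $N^+$ with topology $\CT$ must equal $T^+$.
So $(N^+,\CT)$ is a positive instance of \FST\ iff $A>0$.
This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:tiny}]
Fix a program with $A=1$ and let $M\to\infty$.
Rotate $t^+$ about $t$ through the angle $\varphi$ to a point $\tilde t$ for which the angle at $t$ is exactly $2\pi/3$.
Then $T_0\cup t\tilde t$ is a balanced tree with topology $\CT$ and length $L_0$, and its edge at $t$ is degenerate.
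By Lemma~\ref{lem:stab}, the edge of $T^+$ at $t$ has length at most $n^{O(1)}\sqrt\delta$, and $L(T^-)-L(T^+)\leq n^{O(1)}\delta$.
These bounds keep their form after scaling.
Since $n=\Theta(M)$ and $\delta=2^{-F_{M-1}}$, we obtain (a) and (b).

For (c), take $T^-$ and move the Steiner point that coincides with $t$ a short distance along the bisector of the angle.
As this distance tends to $0$, its angles tend to $2\pi/3+\varphi$, $2\pi/3-\varphi/2$ and $2\pi/3-\varphi/2$, and all other angles tend to $2\pi/3$.
We thus obtain a $2\delta$-approximate Steiner tree.
There is no locally minimum one, because the shortest tree $T^-$ is degenerate.
\end{proof}

\section{Conclusions}\label{sec:concl}
\begin{enumerate}
\item The length of the shortest tree with a given topology can be approximated to polynomially many digits in polynomial time.
By Theorem~\ref{thm:tiny}, that many digits do not suffice to tell a short edge from a degenerate one, even in a minimum Steiner tree.
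By Section~\ref{sec:upper}, exponentially many always do.

\item The dimension in Theorems~\ref{thm:hard} and~\ref{thm:tiny} grows with $n$.
In fixed dimension $d\geq3$ we have only placed \FST\ between \PC\ and \PosSLP.
We do not know whether doubly exponentially short edges occur in $\R^3$.

\item Corollary~\ref{cor} compares the lengths of two minimum Steiner trees.
We have not shown that it is \PosSLP-hard to compare one such length with a given rational number.
So whether this classical decision problem lies in NP remains open.
If it does, and if \PosSLP\ is outside the polynomial hierarchy, then finding the optimal topology does not reduce to it.
\end{enumerate}

\appendix
\section*{Appendix. The cubic term of a gate}
We show that $\partial^3g/\partial x_1\partial x_2\partial x_3<0$ at the base point of Lemma~\ref{lem:gate}.

Consider a cherry $c'\pm w$ and a point $s$.
Put $D=|sc'|$ and $\xi=\ip{s-c'}{w}/|w|$.
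If the shortest tree on these three points is non-degenerate, then its length is the distance from $s$ to the point \eqref{eq:melzak}, namely
\[
\psi(s)=\sqrt{D^2+3|w|^2+2\sqrt3\,|w|\sqrt{D^2-\xi^2}}
=D+\sqrt3\,|w|-\chi(D)\,\xi^2+O(\xi^4),
\]
where
\[\chi(D)=\frac{\sqrt3\,|w|}{2D(D+\sqrt3\,|w|)},\qquad\chi'(D)<0 .\]
Eliminating the Steiner points of the four cherries in this way, we can write $g(v)$ as the minimum over $s,s_p,s_q$ of
\[
\Phi=|vs|+|ss_p|+|ss_q|+\psi^p_+(s_p)+\psi^p_-(s_p)+\psi^q_+(s_q)+\psi^q_-(s_q).
\]
Here $\psi^p_\pm$ belongs to the cherry with centre $c+\Lambda^2z\pm\Lambda p_3$ and vector $p_1\pm p_2$, and similarly for $q$.

Move $v$ with unit speed in the direction of $p_j$, and let $Y_j$ be the resulting velocity of $(v,s,s_p,s_q)$.
By the sign symmetries of the gate, all four velocities are parallel to $p_j$.
The three edges in $\Phi$ are orthogonal to $p_j$.
So each contributes to the second variation the squared difference of the speeds of its ends, divided by its length.
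The functions $\psi$ are convex, so they contribute non-negative multiples of the squared speeds of $s_p$ and $s_q$.
By the maximum principle, the speed $\theta_j$ of $s_p$ is positive.

The forms $D\Phi$ and $D^2\Phi[Y_j,\cdot\,]$ vanish on all displacements of $s,s_p,s_q$.
Hence the chain rule gives
\[\frac{\partial^3g}{\partial x_1\partial x_2\partial x_3}=D^3\Phi[Y_1,Y_2,Y_3].\]
The three edge lengths and the terms $\psi^q_\pm$ are even in each of the three directions separately, and so contribute $0$.
Displace $s_p$ by $\sum_j\tau_jp_j/|p_j|$.
For the two remaining terms, $\xi_\pm=(\tau_1\pm\tau_2)/\sqrt2$, the distances $D_\pm$ are even in $\tau_1$ and in $\tau_2$, and $\partial D_\pm/\partial\tau_3=\mp\sqrt3/2$ at $\tau=0$.
The coefficient of $\tau_1\tau_2$ in $\psi^p_++\psi^p_-$ is $\chi(D_-)-\chi(D_+)$.
Its derivative with respect to $\tau_3$ is $\sqrt3\,\chi'(D)$, where $D$ is the common value of $D_\pm$ at $\tau=0$.
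Therefore
\[\frac{\partial^3g}{\partial x_1\partial x_2\partial x_3}=\sqrt3\,\chi'(D)\,\theta_1\theta_2\theta_3<0 .\]

\end{document}
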